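\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\rm D}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\Mo}{M^\circ}
\newcommand{\hg}{\hat g}

\begin{document}

\title[On the stability of static metrics]{On the stability of static metrics\\ with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a linearly stable static vacuum region with positive cosmological constant and connected horizon is the de Sitter solution. The same holds for several horizons with equal surface gravities. No assumption is made on symmetry, topology or curvature. Thus the cosmic no-hair conjecture of Boucher, Gibbons and Horowitz, which fails as a uniqueness statement, is true for stable solutions. When the horizon is an unstable minimal hypersurface, as in de Sitter space, we show that every other solution has a compactly supported perturbation growing exponentially, at a rate larger than the surface gravity.
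\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and preliminaries.}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$, with non-empty smooth boundary and interior $\Mo$. We call $(M,g,u)$ a \emph{static solution} if $u\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:static}
\begin{cases}
u\,\Ric=\D^2u+n\,u\,g & \text{in } M,\\
\Delta u=-n\,u & \text{in } M,\\
u>0 \text{ in } \Mo,\qquad u=0 & \text{on } \pa M.
\end{cases}
\end{equation}
The metric $\gamma=-u^2dt^2+g$ on $\R\times\Mo$ then solves the vacuum equations $\Ric_\gamma=n\gamma$. We normalize $\max_M u=1$, and we omit volume and area elements from integrals. The following facts are standard, see \cite{Amb,BM1}.

\begin{itemize}
\item The scalar curvature is $n(n-1)$. Hence $E=\Ric-(n-1)g$ is trace-free and divergence-free. Setting $P=|\D u|^2+u^2$, we have
\begin{equation}\label{eq:EP}
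\D^2u=u\,(E-g),\qquad \D P=2u\,E(\D u).
\end{equation}
\item The components $\Sigma_i$ of $\pa M$, called \emph{horizons}, are totally geodesic. On $\Sigma_i$ the function $|\D u|$ is a positive constant $\kappa_i$, the \emph{surface gravity}. We write $\kappa=\max_i\kappa_i$, and $\nu=\D u/|\D u|$ for the inner normal.
\item Borghini and Mazzieri \cite{BM1} proved that $\kappa\ge1$, with equality only for the de Sitter solution. This is the basis of their notion of virtual mass.
\end{itemize}

Each horizon is a minimal hypersurface, with Jacobi operator
\[
Jf=-\Delta_{\pa M}f-\Ric(\nu,\nu)\,f .
\]

\begin{definition}
A horizon is \emph{unstable}, \emph{marginal} or \emph{strictly stable} if the first eigenvalue of $J$ on it is, respectively, negative, zero or positive.
\end{definition}

On rotationally symmetric solutions these are the horizons of cosmological, cylindrical and black hole type of \cite{BM1}. The words refer to the area functional and not to the dynamics.

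An observer in an expanding universe without black holes is expected to see the geometry inside the horizon settle down to de Sitter space \cite{GH}. Boucher, Gibbons and Horowitz \cite{BGH} proposed a reason: there should be no other static solution with a single horizon to which it could settle. This is the static \emph{cosmic no-hair conjecture}. As the examples below show, it is false in general.

\subsection{Known solutions.}\label{sub:examples}

\begin{itemize}
\item \underline{de Sitter solution.} Here $M$ is the unit hemisphere and $u$ is the height function. The horizon is unstable.

\item \underline{Schwarzschild--de Sitter solutions.} There is a strictly stable horizon, and an unstable one with strictly smaller surface gravity.

\item \underline{Nariai solution.} There are two marginal horizons with the same surface gravity. A $\mathbb Z_2$-quotient has connected horizon \cite{Amb}.

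\item \underline{Products.} Let $2\le d\le n-2$. Take a $d$-dimensional hemisphere of curvature $n/d$, times any closed $(n-d)$-manifold with Einstein constant $n$. The horizon is connected and unstable.

\item \underline{B\"ohm solutions.} For $4\le n\le8$, Gibbons, Hartnoll and Pope \cite{GHP} obtained infinitely many solutions with connected horizon from the Einstein metrics of \cite{Bohm}.

\item \underline{Solutions with many horizons.} For $n=3$, black holes in equilibrium inside a cosmological horizon were found numerically in \cite{DGSW} and constructed in \cite{LR,McC}. Ozuch \cite{Ozuch} obtained solutions with arbitrarily many horizons, all with the same surface gravity.
\end{itemize}

For $n=3$ and $M$ a ball, the conjecture is still listed as open in \cite{RdF}.

A static solution matters as a final state only if it is stable. The authors of \cite{GHP} argued that their examples are not, which suggests that the physical content of the conjecture survives. The purpose of this paper is to prove this for all static solutions with connected horizon, known or not.

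\subsection{Linear perturbations.}\label{sub:pert}
For a symmetric $2$-tensor $k$ we put $\pi_k=k-(\tr k)g$. Let ${\rm R}'$ be the linearization of the scalar curvature at $g$, and let $S'$ be the linearization at $g$ of
\[
S(\tilde g)=\tilde\D^2u-u\,(\Ric_{\tilde g}-n\tilde g),
\]
with $u$ held fixed. For a function $f$ we set
\[
Gf=\D^2f-f\,(\Ric-ng).
\]
We vary $\gamma$ by varying the lapse $u$, the shift $0$ and the spatial metric $g$ in the directions $a$, $\beta$ and $h$. Let $k$ be the variation of the second fundamental form of the $t$-slices. The linearized Einstein equations are
\begin{gather}
\pa_th=2u\,k+\Lie_\beta g,\qquad \pa_tk=S'h+Ga,\label{eq:evol}\\
{\rm R}'h=0,\qquad \dv\pi_k=0.\label{eq:constr}
\end{gather}
A smooth solution on $\R\times\Mo$ will be called a \emph{perturbation}, and $(h,k)$ at $t=0$ will be called its \emph{data}.

The metric $u^{-2}g$ is complete on $\Mo$, so the $t$-slices are Cauchy hypersurfaces. We use the following standard consequence, obtained by solving a wave equation in de Donder gauge, see \cite{BGP,FH}. \emph{Every smooth solution of \eqref{eq:constr} is the data of a perturbation. If the data have compact support in $\Mo$, the perturbation can be chosen spatially compact}, meaning that $(h,a,\beta)$ has compact support in every slab $[-T,T]\times\Mo$.

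\begin{definition}\label{def:stable}
A static solution is \emph{linearly stable} if every solution of \eqref{eq:constr} which is smooth on $M$ is the data of a perturbation such that $\pa_th\to0$ as $t\to+\infty$, uniformly on compact subsets of $\Mo$.
\end{definition}

This is a weak form of asymptotic stability. The gauge is free, no rate is required, and convergence to any stationary perturbation is allowed.

Let $\C$ be the space of smooth symmetric $2$-tensors on $\Mo$ with $\dv\pi_k=0$, and let $\C_c\subset\C$ consist of those with compact support. The \emph{kinetic form} is
\[
K(k,k')=\int_M u\,\big(\langle k,k'\rangle-\tr k\,\tr k'\big)=\int_Mu\,\langle k,\pi_{k'}\rangle .
\]
For a perturbation and a fixed $k_1\in\C_c$, the first equation in \eqref{eq:evol} gives
\begin{equation}\label{eq:obs}
K(k(t),k_1)=\frac12\int_M\langle\pa_th(t),\pi_{k_1}\rangle .
\end{equation}
This quantity is measured in a fixed compact subset of $\Mo$. It is also gauge invariant, since a gauge transformation adds a Lie derivative of $g$ to $h(t)$, and $\pi_{k_1}$ is divergence-free. To disprove linear stability it is enough to find data for which \eqref{eq:obs} does not tend to zero.

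\section{Statement of the main results}

\subsection{Uniqueness of the de Sitter solution.}

\begin{theorem}\label{thm:main}
Let $(M,g,u)$ be a static solution of dimension $n\ge3$. Suppose that $\pa M$ is connected or, more generally, that all horizons have the same surface gravity. If $(M,g,u)$ is linearly stable, then it is the de Sitter solution.
\end{theorem}

The de Sitter solution is known to be stable for data that extend across the horizon, see \cite{Fri} and \cite[Appendix C]{HV}. All the data used below do extend. The hypothesis on the horizons cannot be dropped, because for $n=3$ the Schwarzschild--de Sitter solutions are stable in the same sense \cite{HV}.

Equality of the surface gravities is the condition for $u^2d\tau^2+g$ to close up to a smooth compact Einstein manifold. Hence, among closed Einstein manifolds of this form, only the round sphere has a stable Lorentzian continuation.

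\subsection{Surface gravity and growth rate.}
Theorem \ref{thm:main} follows from a more precise result, which allows different surface gravities.

\begin{theorem}\label{thm:rate}
Let $(M,g,u)$ be a static solution other than the de Sitter solution, and assume that
\begin{equation}\label{eq:H}
\text{every horizon with $\kappa_i<\kappa$ is strictly stable.}
\end{equation}
\begin{itemize}
\item[(i)] If some horizon is unstable, there are $k_0\in\C_c$ and $\lambda>\kappa$ such that every perturbation with data $(0,k_0)$ satisfies
\[
K(k(t),k_0)\ge\cosh(\lambda t)\qquad\text{for all } t.
\]
\item[(ii)] If no horizon is unstable and some horizon is marginal, then for each $\lambda\in(0,\kappa)$ there are $k_0\in\C_c\cup\{g\}$ and $k_1\in\C_c$ such that every perturbation with data $(0,k_0)$ satisfies
\[
K(k(t),k_1)\ge\cosh(\lambda t)\qquad\text{for all } t.
\]
\item[(iii)] If all horizons are strictly stable, there is $k_0\in\C_c$ with $K(k_0,k_0)=-1$ such that every perturbation with data $(0,k_0)$ satisfies
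\[
\limsup_{t\to+\infty}|K(k(t),k_0)|\ge\tfrac12 .
\]
\end{itemize}
In all cases $(M,g,u)$ is not linearly stable.
\end{theorem}

With our normalization, $t$ is the proper time of an observer at the maximum of $u$. In case (i), therefore, the quantity $\kappa>1$ which defines the virtual mass in \cite{BM1} is a lower bound for the growth rate seen by this observer. The instability is faster than the de Sitter expansion.

\begin{corollary}
A linearly stable static solution other than the de Sitter solution has at least two horizons. One of them is not strictly stable and has strictly smaller surface gravity than another.
\end{corollary}

This is the arrangement found in the Schwarzschild--de Sitter solutions.

\subsection{Comparison with known results.}
The characterizations of the de Sitter solution in \cite{Amb,BM1,BGH,Shen} assume a bound on the area, the surface gravity or the curvature. Theorem \ref{thm:main} assumes stability instead. To our knowledge, instability was previously known only for particular families, such as the Nariai solution \cite{GP}, products \cite{CKP} and the B\"ohm solutions \cite{GHP}. Theorem \ref{thm:main} covers these, the solutions of \cite{Ozuch}, and any counterexample that may exist on the $3$-ball.

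Our framework comes from the work of Hollands and Wald \cite{HW} and of Prabhu and Wald \cite{PW} on asymptotically flat black holes. We take from them the splitting of the energy into a kinetic and a potential part, and the use of maximal slices to control the kinetic part. We also take the principle that negative energy prevents decay or forces growth, which has an antecedent in \cite{LMP}. For a compact static region the kinetic form can have a negative direction, and this is the source of case (iii).

The new ingredient is a perturbation available on every static solution, namely the uniform expansion $(h,k)=(0,g)$. It is reminiscent of Eddington's perturbation of the Einstein universe \cite{Edd}. Its acceleration can be computed exactly, and involves the function $P$ from Shen's identity \cite{Shen}, on which \cite{BM1} is based. The resulting energy has a sign.

We point out what is not proved here. The results are linear. In case (iii) we obtain failure of decay, but not growth. We do not decide whether other solutions exist on the $3$-ball. Finally, the solutions of \cite{DGSW,LR,McC} violate \eqref{eq:H}, and for them we only obtain the criterion in Remark \ref{rem:crit}.

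\section{The linearized equations and their consequences}

\subsection{Computations via integration by parts.}
We write $\tr_{\pa}k=\tr k-k(\nu,\nu)$ for the tangential trace on $\pa M$.

\begin{lemma}\label{le:G}
Let $f$ be a smooth function and $Y=u\,\D f-f\,\D u$. Then
\[
Gf\in\C,\qquad \tr Gf=\Delta f+nf,\qquad 2u\,Gf=\Lie_Yg .
\]
Let $k\in\C$. If $f$ or $k$ has compact support in $\Mo$, then $K(Gf,k)=0$. If both are smooth on $M$, then
\begin{equation}\label{eq:KG}
K(Gf,k)=-\sum_i\kappa_i\int_{\Sigma_i}f\,\tr_\pa k,\qquad \tr_\pa Gf=-Jf .
\end{equation}
\end{lemma}

\begin{proof}
The trace formula follows from $\tr\Ric=n(n-1)$. Since $\dv\Ric=0$,
\[
\dv Gf=d\Delta f+\Ric(\D f)-\Ric(\D f)+n\,df=d\tr Gf ,
\]
so $Gf\in\C$. Moreover $\frac12\Lie_Yg=u\D^2f-f\D^2u=u\,Gf$. Hence $u\langle Gf,\pi_k\rangle=\dv(\pi_k(Y))$, and we apply the Divergence Theorem. On $\Sigma_i$ we have $Y=-\kappa_if\nu$ and $\pi_k(\nu,\nu)=-\tr_\pa k$, which gives the first formula in \eqref{eq:KG}. The second holds because $\pa M$ is totally geodesic and $\tr_\pa(\Ric-ng)=-\Ric(\nu,\nu)$.
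\end{proof}

We introduce the operator and the norm
\[
Ak=-S'(2u\,k),\qquad \|k\|_*^2=\int_M\big(u^3|\D k|^2+u\,|k|^2\big).
\]

\begin{lemma}\label{le:A}
The operator $A$ has the following properties.
\begin{itemize}
\item[(a)] Every perturbation satisfies $\pa_t^2k=-Ak+G(\pa_ta-\beta(u))$.
\item[(b)] $A$ maps $\C$ to $\C$, and $A(Gf)=G(Y(u))$ with $Y$ as in Lemma \ref{le:G}.
\item[(c)] $K(Ak,k')=K(k,Ak')$ for all $k\in\C$ and $k'\in\C_c$.
\item[(d)] $|K(k,k')|+|K(Ak,k')|\le C\|k\|_*\|k'\|_*$ for all $k,k'$ smooth on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $S=0$ is preserved when $g$ and $u$ are pulled back by the same diffeomorphism. Thus $S'(\Lie_Xg)=-G(X(u))$ for every vector field $X$. This gives (a), on differentiating \eqref{eq:evol}, and the formula in (b). Applying (a) at $t=0$ to a perturbation with data $(0,k)$, we see that $Ak\in\C$.

For (c), consider the functional $\tilde g\mapsto\int u\,({\rm R}_{\tilde g}-n(n-1))\,d\mu_{\tilde g}$ under compactly supported variations. Its gradient is
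\[
S(\tilde g)-\big(\tr_{\tilde g}S(\tilde g)\big)\tilde g-\tfrac u2\big({\rm R}_{\tilde g}-n(n-1)\big)\tilde g,
\]
which vanishes at $g$. Therefore its linearization $h\mapsto\pi_{S'h}-\frac u2({\rm R}'h)g$ is formally self-adjoint. For $k\in\C$ we have
\[
{\rm R}'(uk)=\dv\dv(u\pi_k)-u\langle\Ric,k\rangle=\langle\D^2u,\pi_k\rangle-u\langle\Ric,k\rangle=0,
\]
because $\langle\Ric-ng,\pi_k\rangle=\langle\Ric,k\rangle$. Self-adjointness applied to $uk$ and $uk'$ is then exactly (c).

For (d), note that $Ak$ is a sum of terms $u^2\,\D^2k$, $u\,\D k$ and $k$, with coefficients smooth on $M$. We integrate the second order term by parts once, with no boundary contribution, and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An addition formula.}

\begin{proposition}\label{pro:add}
Consider two perturbations with data $(0,k_0)$ and $(0,k_0')$, the second one spatially compact. Then $F(t)=K(k(t),k_0')$ is an even function, and
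\begin{equation}\label{eq:add}
2K(k(s),k'(t))=F(s+t)+F(s-t),\qquad F''(0)=-K(Ak_0,k_0').
\end{equation}
In particular $F(t)=K(k_0,k'(t))$, so $F$ is the same for all perturbations with data $(0,k_0)$.
\end{proposition}

\begin{proof}
Let $\Phi(s,t)=K(k(s),k'(t))$. By Lemmata \ref{le:G} and \ref{le:A},
\[
\Phi_{ss}=-K(Ak(s),k'(t))=-K(k(s),Ak'(t))=\Phi_{tt}.
\]
Since $h(0)=h'(0)=0$, we have $\pa_tk(0)=Ga(0)$ and $\pa_tk'(0)=Ga'(0)$, where $a'(0)$ has compact support. Hence $\Phi_s(0,t)=\Phi_t(s,0)=0$. By uniqueness for the wave equation, $\Phi$ is even in each variable, and \eqref{eq:add} is d'Alembert's formula.
\end{proof}

\subsection{The sign of the kinetic form.}
For a function $f$ on $\pa M$ we set
\[
\mathcal M(f)=\sum_i\kappa_i\int_{\Sigma_i}f,\qquad \mathcal J(f)=\sum_i\kappa_i\int_{\Sigma_i}f\,Jf .
\]

\begin{proposition}\label{pro:sign}
If $k\in\C_c$ and $f\in C^\infty(\pa M)$ satisfy $\int_Mu\tr k=\mathcal M(f)$, then
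\begin{equation}\label{eq:sign}
K(k,k)+\mathcal J(f)\ge0 .
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] $K$ is not negative definite on any $2$-dimensional subspace of $\C_c$;
\item[(b)] if some horizon is not strictly stable, then $K\ge0$ on $\C_c$;
\item[(c)] if some horizon is unstable, the equation $Jf=n-1$ is solvable on $\pa M$.
\end{itemize}
\end{proposition}

\begin{proof}
As $u$ is positive, it spans the Dirichlet kernel of $\Delta+n$. By Green's formula, the hypothesis is the condition under which $f$ extends to a solution of $\Delta f+nf=\tr k$ on $M$. Then $k-Gf$ is trace-free, and Lemma \ref{le:G} gives
\[
0\le\int_Mu\,|k-Gf|^2=K(k-Gf,k-Gf)=K(k,k)+\mathcal J(f).
\]
Taking $f=0$ shows that $K\ge0$ on the kernel of a linear functional, which proves (a).

Let $f_1$ be a positive first eigenfunction of $J$ on a horizon which is not strictly stable, extended by zero to the other horizons. Then $\mathcal M(f_1)>0$ and $\mathcal J(f_1)\le0$. Taking for $f$ a multiple of $f_1$ proves (b).

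For (c) we can choose $f_1$ with $\mathcal J(f_1)<0$. Suppose that $J\varphi=0$ and $\mathcal M(\varphi)\ne0$. For a suitable constant $c$, the function $f=f_1-c\varphi$ has $\mathcal M(f)=0$ and $\mathcal J(f)<0$, contradicting \eqref{eq:sign} with $k=0$. Hence, on each horizon, constants are orthogonal to $\ker J$. This proves (c).
\end{proof}

For $k=0$, inequality \eqref{eq:sign} is a case of the Reilly formula of Li and Xia \cite{LX}.

\subsection{Growth and persistence.}

\begin{proposition}\label{pro:growth}
Let $k_0\in\C_c$, and let $k(t)$ belong to a perturbation with data $(0,k_0)$.
\begin{itemize}
\item[(a)] Suppose that $K\ge0$ on $\C_c$ and that $K(Ak_0,k_0)+\mu^2K(k_0,k_0)<0$ for some $\mu\ge0$. Then $K(k_0,k_0)>0$, and there is $\lambda>\mu$ such that
\[
K(k(t),k_0)\ge K(k_0,k_0)\cosh(\lambda t)\qquad\text{for all } t.
\]
\item[(b)] If $K(k_0,k_0)=-1$, then $\limsup_{t\to+\infty}|K(k(t),k_0)|\ge1/2$.
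\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{pro:add}, we may assume that the perturbation is spatially compact. Put $F(t)=K(k(t),k_0)$. Then \eqref{eq:add} gives
\begin{equation}\label{eq:double}
F(2t)+F(0)=2K(k(t),k(t)).
\end{equation}

(a) If $K(k_0,k_0)$ vanished, so would $K(Ak_0,k_0)$, by the Cauchy--Schwarz inequality. So we can normalize $F(0)=1$. Then $F''(0)>\mu^2$, and we choose $\lambda>\mu$ with $\lambda^2<F''(0)$. Since $F$ is even, $F(t)\ge\cosh(\lambda t)$ on an interval around $0$. By \eqref{eq:double} and the Cauchy--Schwarz inequality,
\[
F(2t)\ge2F(t)^2-1 .
\]
As $\cosh(2x)=2\cosh^2x-1$, the bound passes to the doubled interval, and by iteration to $\R$.

(b) By Proposition \ref{pro:sign}(a), the Gram matrix of $k_0$ and $k(t)$ is not negative definite. Thus $K(k(t),k(t))\ge-F(t)^2$, and \eqref{eq:double} yields
\[
1\le F(2t)+2F(t)^2 .
\]
Hence $\ell=\limsup_{t\to+\infty}|F(t)|$ satisfies $1\le\ell+2\ell^2$, that is, $\ell\ge1/2$.
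\end{proof}

\section{The uniform expansion}

\subsection{The acceleration of the metric.}
The metric $g$ belongs to $\C$. The following computation is the core of the paper.

\begin{proposition}\label{pro:Ag}
Let $Z=P\,g+(n-1)\,u^2E$. Then
\begin{equation}\label{eq:Ag}
Ag=-Z+G(u^2).
\end{equation}
In particular $Z\in\C$. Moreover,
\begin{equation}\label{eq:int}
n\int_Mu=\sum_i\kappa_i|\Sigma_i|,\qquad n\int_Mu\,P=\sum_i\kappa_i^3|\Sigma_i|-\int_Mu^3|E|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Under the conformal variation $h=2u\,g$, the variations of $\D^2u$ and of $\Ric$ are
\[
-2\,du\otimes du+|\D u|^2g\qquad\text{and}\qquad -(n-2)\D^2u-(\Delta u)\,g .
\]
Using $\Delta u=-nu$, we obtain
\[
S'(2ug)=-2\,du\otimes du+(n-2)\,u\,\D^2u+(|\D u|^2+nu^2)\,g .
\]
On the other hand, $G(u^2)=2\,du\otimes du+u\,\D^2u$. Adding, and using \eqref{eq:EP}, we get $S'(2ug)+G(u^2)=Z$, which is \eqref{eq:Ag}.

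The first identity in \eqref{eq:int} is the integral of $\Delta u=-nu$. For the second, \eqref{eq:EP} gives
\[
\dv\big(u^2E(\D u)-P\,\D u\big)=u^3|E|^2+n\,uP ,
\]
and we integrate over $M$.
\end{proof}

\subsection{Correction at the horizons.}
Let $\C_0$ be the space of tensors in $\C$ that are smooth on $M$ and satisfy $\pi_k(\nu,\cdot)=0$ on $\pa M$. The boundary condition means that $\tr_\pa k=0$ and that $k(\nu,X)=0$ for $X$ tangent to $\pa M$. By \eqref{eq:KG},
\begin{equation}\label{eq:orth}
K(Gf,k)=0\qquad\text{for all } f\in C^\infty(M) \text{ and } k\in\C_0 .
\end{equation}
The next result is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{pro:dense}
$\C_c$ is dense in $\C_0$ for the norm $\|\cdot\|_*$.
\end{proposition}

The tensor $g$ does not lie in $\C_0$, but we can correct it by a gauge term. From now on, functions on $\pa M$ are extended smoothly to $M$ with $\pa_\nu f=0$. The Codazzi equation gives $\Ric(\nu,X)=0$, and so $Gf(\nu,X)=0$, for $X$ tangent to $\pa M$.

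\begin{proposition}\label{pro:test}
Suppose that $f$ solves $Jf=n-1$ on $\pa M$, and set
\[
\hg=g+Gf,\qquad w_i=\int_{\Sigma_i}(1+f).
\]
Then $\hg\in\C_0$, and
\begin{align}
K(\hg,\hg)&=-(n-1)\sum_i\kappa_i\,w_i,\label{eq:K}\\
K(A\hg,\hg)&=(n-1)\Big[\sum_i\kappa_i^3\,w_i-\int_Mu^3|E|^2\Big].\label{eq:U}
\end{align}
Furthermore, $w_i>0$ whenever $\Sigma_i$ is strictly stable.
\end{proposition}

\begin{proof}
We have $\tr_\pa\hg=(n-1)-Jf=0$, so $\hg\in\C_0$. By \eqref{eq:orth} and \eqref{eq:KG},
\[
K(\hg,\hg)=K(g,g)+K(Gf,g)=-n(n-1)\int_Mu-(n-1)\sum_i\kappa_i\int_{\Sigma_i}f .
\]
By Lemma \ref{le:A}(b) and \eqref{eq:Ag}, the tensor $A\hg+Z$ is the image under $G$ of a function smooth on $M$. Since $\tr Z=nP$, and $\tr_\pa Z=(n-1)\kappa_i^2$ on $\Sigma_i$, we get in the same way
\[
K(A\hg,\hg)=-K(Z,g)-K(Gf,Z)=n(n-1)\int_MuP+(n-1)\sum_i\kappa_i^3\int_{\Sigma_i}f .
\]
Substituting \eqref{eq:int} gives \eqref{eq:K} and \eqref{eq:U}. Finally, on a strictly stable horizon we have $(n-1)\int_{\Sigma_i}f=\int_{\Sigma_i}fJf>0$.
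\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:rate}.}
We treat the marginal case last, since $\hg$ is not available there.

\medskip
\noindent\emph{Case (i): some horizon is unstable.}
By Proposition \ref{pro:sign}, $K\ge0$ on $\C_c$ and the tensor $\hg$ is defined. Formul\ae\ \eqref{eq:K} and \eqref{eq:U} give
\begin{equation}\label{eq:key}
K(A\hg,\hg)+\kappa^2K(\hg,\hg)=-(n-1)\Big[\int_Mu^3|E|^2+\sum_i\kappa_i(\kappa^2-\kappa_i^2)\,w_i\Big].
\end{equation}
The horizons with $\kappa_i=\kappa$ do not contribute to the sum. The others are strictly stable by \eqref{eq:H}, so they have $w_i>0$.

The integral is positive. Otherwise $E=0$, so that $P$ is constant by \eqref{eq:EP}. Evaluating $P$ on $\pa M$ and at a maximum of $u$ would give $\kappa=1$, and the solution would be de Sitter by \cite[Theorem 2.1]{BM1}.

Hence \eqref{eq:key} is negative. By Proposition \ref{pro:dense} and Lemma \ref{le:A}(d), there is $k_0\in\C_c$ with
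\[
K(Ak_0,k_0)+\kappa^2K(k_0,k_0)<0 .
\]
We apply Proposition \ref{pro:growth}(a) with $\mu=\kappa$, and normalize $K(k_0,k_0)=1$.

\medskip
\noindent\emph{Case (iii): all horizons are strictly stable.}
Now $J$ is invertible and every $w_i$ is positive, so $K(\hg,\hg)<0$ by \eqref{eq:K}. By Proposition \ref{pro:dense} there is $k_0\in\C_c$ with $K(k_0,k_0)=-1$. We apply Proposition \ref{pro:growth}(b).

\medskip
\noindent\emph{Case (ii): some horizon is marginal.}
Again $K\ge0$ on $\C_c$, and by density on $\C_0$. Fix $\lambda\in(0,\kappa)$. If some $k_0\in\C_c$ satisfies $K(Ak_0,k_0)+\lambda^2K(k_0,k_0)<0$, the conclusion follows from Proposition \ref{pro:growth}(a), with $k_1=k_0$ normalized. So we assume that
\begin{equation}\label{eq:lower}
K(Ak,k)\ge-\lambda^2K(k,k)\qquad\text{for all } k\in\C_c ,
\end{equation}
and we show that the perturbation with data $(0,g)$ grows like $e^{\kappa t}$.

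By \eqref{eq:H} we can solve $Jf_2=(n-1)(\kappa_i^2-\kappa^2)$ on each $\Sigma_i$, taking $f_2=0$ where $\kappa_i=\kappa$. Then $Z-\kappa^2g+Gf_2\in\C_0$. Lemma \ref{le:G} and the Cauchy--Schwarz inequality on $\C_0$ give
\begin{equation}\label{eq:zbound}
|K(Z-\kappa^2g,k)|\le C\,K(k,k)^{1/2}\qquad\text{for all } k\in\C_c .
\end{equation}

Let $f_1$ be a positive solution of $Jf_1=0$ on a marginal horizon, extended by zero to the others. Then $Gf_1\in\C_0$, and $K(g,Gf_1)=-(n-1)\mathcal M(f_1)\neq0$. Let $\psi$ be the multiple of $Gf_1$ with $K(g,\psi)=2$. By \eqref{eq:orth} and Lemma \ref{le:A}(b), we have $K(\psi,\psi)=K(A\psi,\psi)=0$. Proposition \ref{pro:dense} thus provides $\psi_j\in\C_c$ with
\[
K(g,\psi_j)\to2,\qquad K(\psi_j,\psi_j)\to0,\qquad K(A\psi_j,\psi_j)\to0 .
\]
Let $k_j(t)$ belong to a spatially compact perturbation with data $(0,\psi_j)$. By Lemmata \ref{le:G} and \ref{le:A}, the energy
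\[
e_j=K(\pa_tk_j,\pa_tk_j)+K(Ak_j,k_j)
\]
is constant in $t$, and its value is $K(A\psi_j,\psi_j)$. The function $N_j(t)=K(k_j(t),k_j(t))^{1/2}$ is locally Lipschitz, and by \eqref{eq:lower} it satisfies almost everywhere
\[
|N_j'|\le K(\pa_tk_j,\pa_tk_j)^{1/2}\le|e_j|^{1/2}+\lambda N_j .
\]
Hence $N_j(t)\le\varepsilon_je^{\lambda t}$ for $t\ge0$, with $\varepsilon_j\to0$.

The function $y_j(t)=K(g,k_j(t))$ is even by Proposition \ref{pro:add}. By Lemma \ref{le:A} and \eqref{eq:Ag},
\[
y_j''-\kappa^2y_j=K(Z-\kappa^2g,k_j(t)).
\]
Using \eqref{eq:zbound} and variation of constants, we find for $t\ge0$
\[
|y_j(t)-y_j(0)\cosh(\kappa t)|\le\frac{C\varepsilon_j}{\kappa}\int_0^t\sinh(\kappa(t-s))\,e^{\lambda s}\,ds\le\frac{C\varepsilon_j}{\kappa(\kappa-\lambda)}\cosh(\kappa t).
\]
Thus $y_j(t)\ge\cosh(\kappa t)$ for large $j$. By Proposition \ref{pro:add}, $y_j(t)=K(k(t),\psi_j)$ for every perturbation with data $(0,g)$. This proves (ii), with $k_0=g$ and $k_1=\psi_j$.

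\medskip
In each case the quantity \eqref{eq:obs} fails to tend to zero, for every perturbation with the given data. Hence the solution is not linearly stable. \qed

\subsection{Proof of Theorem \ref{thm:main}.}
If all surface gravities are equal, condition \eqref{eq:H} is empty. By Theorem \ref{thm:rate}, no solution other than de Sitter can then be linearly stable. \qed

\begin{remark}
For the products of Subsection \ref{sub:examples} we have $\kappa^2=n/d$, and \eqref{eq:K}, \eqref{eq:U} give
\[
-\frac{K(A\hg,\hg)}{K(\hg,\hg)}=\frac{3d}{d+2}\,\kappa^2 .
\]
For $d=2$ this yields every growth rate below $\sqrt{3/2}\,\kappa\approx1.225\,\kappa$. The known mode which changes the volume of the closed factor \cite{CKP} grows at the rate $(\sqrt5-1)\kappa\approx1.236\,\kappa$.
\end{remark}

\begin{remark}\label{rem:crit}
Without assuming \eqref{eq:H}, the argument for case (i), with $\mu=0$, shows that a solution with an unstable horizon has an exponentially growing perturbation as soon as
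\[
\int_Mu^3|E|^2>\sum_i\kappa_i^3\,w_i .
\]
For the three-dimensional Schwarzschild--de Sitter solutions, a direct computation shows that the two sides are equal. We do not know whether the inequality holds for all other three-dimensional solutions with an unstable horizon and more than one horizon.
\end{remark}

\appendix

\section{Approximation by compactly supported solutions}\label{sec:app}

We prove Proposition \ref{pro:dense}. We use the following theorem of Delay \cite{Del}. \emph{Let $\Omega$ be a relatively compact domain with smooth boundary in a Riemannian manifold. Let $\psi$ be a smooth $1$-form with compact support in $\Omega$, orthogonal in $L^2$ to the Killing fields of $\Omega$. Then $\psi=\dv\sigma$ for a smooth symmetric $2$-tensor $\sigma$ supported in $\overline\Omega$.}

The map $k\mapsto\pi_k$ is a pointwise isomorphism which commutes with $\D$. It is therefore enough to approximate a smooth symmetric tensor $\pi$ on $M$, with $\dv\pi=0$ and $\pi(\nu,\cdot)=0$ on $\pa M$, by compactly supported divergence-free ones.

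\medskip
\noindent\emph{Step 1: cutting off.}
Let $s$ be the distance from $\pa M$, and let $\{s\le s_0\}$ be a collar on which $s$ is smooth. There $u$ is comparable with $s$. Take $\chi_\delta=\chi(s/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\|\chi_\delta\pi-\pi\|_*=O(\delta)$. The $1$-form
\[
\varphi_\delta=\dv(\chi_\delta\pi)=\chi_\delta'\,\pi(\pa_s,\cdot)
\]
is supported in $\{\delta\le s\le2\delta\}$. Since $\pi(\pa_s,\cdot)=O(s)$, the form $\varphi_\delta$ and each of its tangential derivatives are bounded independently of $\delta$.

\medskip
\noindent\emph{Step 2: moving the error away from the boundary.}
We solve $\dv\tau_\delta=\varphi_\delta$ on the collar with
\[
\tau_\delta=b\,ds\otimes ds+ds\otimes B+B\otimes ds,
\]
where $B$ is tangent to the level sets of $s$, and $b=0$, $B=0$ for $s\le\delta$. Let $W$ and $H$ be the shape operator and the mean curvature of these level sets, with respect to $\pa_s$. The equation reads
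\[
\D_{\pa_s}B+HB+WB=\varphi_\delta^\top,\qquad \pa_sb+Hb=\varphi_\delta(\pa_s)-\dv B ,
\]
where $\dv B$ involves only tangential derivatives. This is a triangular system of linear ordinary differential equations in $s$. Its solution is $O(\delta)$, together with each tangential derivative. Its first $s$-derivative is bounded on $\{s\le2\delta\}$, and all its derivatives are $O(\delta)$ on $\{s\ge2\delta\}$.

Let $\eta(s)$ be equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge3s_0/4$. Then $\pi_\delta=\chi_\delta\pi-\eta\tau_\delta$ has compact support in $\Mo$, and $\|\pi_\delta-\pi\|_*\to0$. For small $\delta$, its divergence is
\[
\psi_\delta=-\eta'\,\tau_\delta(\pa_s,\cdot).
\]
This form is supported in the fixed compact set $Q=\{s_0/2\le s\le3s_0/4\}$ and tends to zero in $C^\infty$. Being the divergence of a compactly supported symmetric tensor, it is orthogonal to the Killing fields of $\Mo$.

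\medskip
\noindent\emph{Step 3: removing the error.}
For small $s_1$ the domain $\Omega=\{s>s_1\}$ is connected and contains $Q$. The dimension of its space of Killing fields does not increase as $s_1$ decreases, so it is eventually constant. We can therefore fix $s_1$ such that every Killing field of $\Omega$ extends to $\Mo$.

Consider the smooth symmetric tensors supported in $\overline\Omega$ whose divergence is supported in $Q$. By Delay's theorem, $\dv$ maps this Fr\'echet space onto the Fr\'echet space of smooth $1$-forms supported in $Q$ and orthogonal to the Killing fields. By the Open Mapping Theorem there are tensors $\sigma_\delta$, supported in $\overline\Omega$, with $\dv\sigma_\delta=\psi_\delta$ and $\sigma_\delta\to0$ in $C^\infty$. The tensors $\pi_\delta-\sigma_\delta$ are the required approximations. \qed

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrozio, \emph{On static three-manifolds with positive scalar curvature}, J. Differential Geom. 107 (2017).

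\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.

\bibitem{Bohm} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. 134 (1998).

\bibitem{BM1} S. Borghini and L. Mazzieri, \emph{On the mass of static metrics with positive cosmological constant -- I}, Classical Quantum Gravity 35 (2018).

\bibitem{BGH} W. Boucher, G. W. Gibbons and G. T. Horowitz, \emph{Uniqueness theorem for anti-de Sitter spacetime}, Phys. Rev. D 30 (1984).

\bibitem{CKP} C. R. Contaldi, L. Kofman and M. Peloso, \emph{Gravitational instability of de Sitter compactifications}, J. Cosmol. Astropart. Phys. 08 (2004).

\bibitem{Del} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations 37 (2012).

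\bibitem{DGSW} \'O. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, \emph{Static black binaries in de Sitter space}, Phys. Rev. Lett. 131 (2023).

\bibitem{Edd} A. S. Eddington, \emph{On the instability of Einstein's spherical world}, Mon. Not. R. Astron. Soc. 90 (1930).

\bibitem{FH} C. J. Fewster and D. S. Hunt, \emph{Quantization of linearized gravity in cosmological vacuum spacetimes}, Rev. Math. Phys. 25 (2013).

\bibitem{Fri} H. Friedrich, \emph{On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure}, Comm. Math. Phys. 107 (1986).

\bibitem{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes, and cosmological event horizons}, Phys. Rev. D 67 (2003).

\bibitem{GH} G. W. Gibbons and S. W. Hawking, \emph{Cosmological event horizons, thermodynamics, and particle creation}, Phys. Rev. D 15 (1977).

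\bibitem{GP} P. Ginsparg and M. J. Perry, \emph{Semiclassical perdurance of de Sitter space}, Nuclear Phys. B 222 (1983).

\bibitem{HV} P. Hintz and A. Vasy, \emph{The global non-linear stability of the Kerr--de Sitter family of black holes}, Acta Math. 220 (2018).

\bibitem{HW} S. Hollands and R. M. Wald, \emph{Stability of black holes and black branes}, Comm. Math. Phys. 321 (2013).

\bibitem{LMP} G. Laval, C. Mercier and R. Pellat, \emph{Necessity of the energy principles for magnetostatic stability}, Nuclear Fusion 5 (1965).

\bibitem{LR} P. G. LeFloch and L. Rozoy, \emph{Existence of static axisymmetric solutions to the Einstein equations}, arXiv:2610.34555, and \emph{Schwarzschild--de Sitter space is not rigid}, arXiv:2611.31019.

\bibitem{LX} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019).

\bibitem{McC} S. McCormick, \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691.

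\bibitem{Ozuch} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{PW} K. Prabhu and R. M. Wald, \emph{Black hole instabilities and exponential growth}, Comm. Math. Phys. 340 (2015).

\bibitem{RdF} R. Rocha de Farias, \emph{Area-minimizing surfaces and the rigidity of three-dimensional electrostatic systems}, arXiv:2611.32478.

\bibitem{Shen} Y. Shen, \emph{A note on Fischer--Marsden's conjecture}, Proc. Amer. Math. Soc. 125 (1997).

\end{thebibliography}

\end{document}
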